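\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\per}{per}

\title{\bf The hyperbolic van der Waerden theorem:\\ one mixing step gives the bound and the uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q$ be a $P$-hyperbolic polynomial of degree $n$ in $n$ variables. Gurvits's theorem says that the coefficient of $x_1\cdots x_n$ in $q$ is at least $n!/n^n$ times the capacity of $q$, and that for positive capacity only powers of linear forms attain this bound.

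We obtain both statements from one argument. Rescale two arguments of the mixed form of $q$, and replace them by weighted averages. The ratio of capacity to mixed form increases unless a $2\times2$ determinant vanishes. At a maximum of the ratio all these determinants vanish, so the polynomial is a power of a linear form and the ratio is $n^n$.

The proof is self-contained. It needs no induction on capacities, no univariate extremal lemma, no doubly stochastic scaling and no Lagrange multipliers. It also applies to volume polynomials and Lorentzian polynomials.
\end{abstract}

\section{Hyperbolic polynomials}

We work with the class of G{\aa}rding's hyperbolic polynomials \cite{gar} used by Gurvits in \cite{source}. A vector, or a tuple of vectors, is \emph{positive} (\emph{nonnegative}) if all its coordinates are. We write $E=(e_1,\dots,e_n)$ for the standard basis of $\R^n$, and $e=(1,\dots,1)$.

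A real homogeneous polynomial $q$ of degree $n$ in $n$ variables, with $q(e)>0$, is \emph{$P$-hyperbolic} if the roots $\lambda_1(x),\dots,\lambda_n(x)$ of $\lambda\mapsto q(x-\lambda e)$ are real for real $x$ and nonnegative for nonnegative $x$. Thus
\begin{equation}\label{roots}
q(e+tx)=q(e)\prod_{j=1}^n\bigl(1+t\lambda_j(x)\bigr).
\end{equation}
For positive $x$ we have $\lambda_j(x)\ge\min_k x_k>0$, and so $q(x)>0$. The \emph{capacity} of $q$ is
\[
\Cp(q)=\inf_{x>0}\frac{q(x)}{x_1\cdots x_n}.
\]
The \emph{mixed form} of $q$ is the symmetric $n$-linear form $M$ with $M(x,\dots,x)=q(x)$. In this normalization
\[
\frac{\partial^n q}{\partial x_1\cdots\partial x_n}=n!\,M(E).
\]

\begin{definition}
A real homogeneous polynomial $p$ is \emph{stable} if it is positive on positive vectors and $p(z)\ne0$ for all complex vectors $z$ with $\re z>0$.
\end{definition}

Later accounts of the theorem take stability as the hypothesis. We include G{\aa}rding's continuity argument in order to start from the original one.

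\begin{proposition}\label{stable}
A $P$-hyperbolic polynomial $q$ is stable.
\end{proposition}

\begin{proof}
Let $\re z>0$. By homogeneity we may assume $z=e+x+iy$ with $x$ positive and $y$ real. For $0\le s\le1$ the polynomials $f_s(t)=q(e+tx+isy)$ have the same leading coefficient $q(x)>0$. By \eqref{roots}, none of them has a root on the imaginary axis, and the roots of $f_0$ are negative. By continuity the roots of $f_1$ lie in the left half-plane. Hence $q(z)=f_1(1)\neq0$.
\end{proof}

\section{Main Theorem}

\begin{theorem}[Gurvits \cite{source,all}]\label{main}
Let $q$ be a $P$-hyperbolic polynomial of degree $n$.
\begin{enumerate}
\item We have
\begin{equation}\label{vdw}
\frac{\partial^n q}{\partial x_1\cdots\partial x_n}\ \ge\ \frac{n!}{n^n}\,\Cp(q).
\end{equation}
\item If $\Cp(q)>0$, equality holds if and only if
$q(x)=\bigl(\frac{a_1x_1+\dots+a_nx_n}{n}\bigr)^n$ with all $a_j>0$.
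\end{enumerate}
\end{theorem}

The condition $\Cp(q)>0$ is tacit in \cite{source}. It cannot be dropped, since both sides of \eqref{vdw} vanish for $q=x_1^n$, $n\ge2$. The case $n=1$ is trivial, so from now on $n\ge2$.

\subsection{Auxiliary Results}

To a tuple $V=(v_1,v_2,W)$, where $W$ stands for the last $n-2$ vectors, we attach three numbers:
\[
a=M(v_1,v_1,W),\qquad b=M(v_1,v_2,W),\qquad c=M(v_2,v_2,W).
\]
Hyperbolicity enters only through the following classical inequality of Alexandrov--Fenchel type \cite{gar,khov}. Call $u\in\R^n$ \emph{null} if $M$ vanishes whenever one of its arguments is $u$.

\begin{proposition}\label{af}
If $V$ is positive, then $M(V)>0$ and $b^2\ge ac$. If moreover $b^2=ac$, then $v_2-\frac ba v_1$ is null.
\end{proposition}

\begin{proof}
Let $p$ be stable of degree $k\ge1$, let $v>0$ and $\re z>0$. Then $p(z+tv)=p(v)\prod_{j=1}^k(t+t_j)$ with all $\re t_j>0$. So $D_vp(z)/p(z)=\sum_j 1/t_j$ has positive real part, and the directional derivative $D_vp$ is stable. Differentiating $q$ repeatedly, we see that $M(V)>0$ and that the quadratic form $M(z,z,W)$ is stable. Consequently, for real $u$ and any positive $(v,W)$,
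\begin{equation}\label{neg}
M(u,v,W)=0\quad\Longrightarrow\quad M(u,u,W)\le0 .
\end{equation}
Indeed, otherwise we could scale $u$ so that $M(u,u,W)=M(v,v,W)$, and $z=v+iu$ would be a zero of that form. Now fix $u=v_2-\frac bav_1$. Then $M(u,v_1,W)=0$, so $c-b^2/a=M(u,u,W)\le0$.

For the last claim, call a positive $(n-1)$-tuple $(v,W)$ \emph{flat} if $M(u,v,W)=M(u,u,W)=0$. If $b^2=ac$, a flat tuple exists. Every flat tuple satisfies
\begin{equation}\label{ker}
M(u,x,W)=0\quad\text{for all }x\in\R^n .
\end{equation}
This is given for $x=v$. On the complementary hyperplane $M(x,v,W)=0$, which contains $u$, it follows from Cauchy--Schwarz, because $M(\cdot,\cdot,W)$ is semidefinite there by \eqref{neg}. For $n=2$ we are done.

Otherwise write $W=(w,W')$. By \eqref{ker} and \eqref{neg}, the linear function $x\mapsto M(u,u,W',x)$ is nonpositive for $x>0$. It vanishes at the interior point $w$, so it is identically zero. Hence $(w,W',x)$ is flat for every $x>0$: we may drop the first vector of a flat tuple and append any positive vector. After $n-2$ such shifts, \eqref{ker} holds for an arbitrary positive $W$. By multilinearity $u$ is null.
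\end{proof}

By continuity, $M(V)\ge0$ and $b^2\ge ac$ for all nonnegative $V$. In particular, the coefficients of $q$ are nonnegative. For a nonnegative tuple $V=(v_1,\dots,v_n)$ with $M(V)>0$, put
\[
q_V(x)=q(x_1v_1+\dots+x_nv_n),\qquad \rho(V)=\frac{\Cp(q_V)}{M(V)} .
\]
The ratio $\rho$ does not change if the $v_j$ are permuted or multiplied by positive numbers. To \emph{mix} two vectors of $V$ means to multiply each by a positive number, and then to replace the resulting pair $v,w$ by
\[
\frac{2v+w}{3},\qquad\frac{v+2w}{3}.
\]

\begin{lemma}\label{mix}
Let $V$ be nonnegative, with $M(V)>0$ and $\rho(V)>0$. Then $v_1,v_2$ can be mixed so that the new tuple $V'$ has $M(V')>0$ and $\rho(V')\ge\rho(V)$, with strict inequality if $b^2>ac$.
\end{lemma}

\begin{proof}
Passing to $sv_1,\,s^{-1}v_2$ preserves $b$ and $ac$. It lets us make $a+c$ equal to $2\sqrt{ac}$ if $ac>0$, and arbitrarily small if $ac=0$. So we may assume $a+c\le2b$, with strict inequality if $b^2>ac$. Then
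\[
0<M(V')=\frac{2a+5b+2c}{9}\le b=M(V),
\]
again strictly if $b^2>ac$. On the other hand,
\[
q_{V'}(x)=q_V\Bigl(\frac{2x_1+x_2}3,\frac{x_1+2x_2}3,x_3,\dots,x_n\Bigr)\ge \Cp(q_V)\,x_1\cdots x_n\qquad(x>0),
\]
because $(2x_1+x_2)(x_1+2x_2)=9x_1x_2+2(x_1-x_2)^2$. Thus $\Cp(q_{V'})\ge\Cp(q_V)$.
\end{proof}

\subsection{Proof of the Main Theorem}

Both parts follow from one statement:
\begin{quote}
$(*)$\quad \emph{If $V$ is positive and $\rho(V)\ge n^n$, then $\rho(V)=n^n$ and $q_V$ is the $n$th power of a real linear form.}
\end{quote}
Let $K$ be the convex hull of $v_1,\dots,v_n$. On the compact set $K^n$ the ratio $\rho$ is an infimum of continuous functions, so it attains its maximum. Let $Y=(y_1,\dots,y_n)$ be any maximizer. Mixing produces positive multiples of points of $K$, so it cannot increase $\rho(Y)$. By Lemma \ref{mix}, every pair $y_1,y_j$ has $b^2=ac$. By Proposition \ref{af}, each $y_j$ is $\mu_jy_1$ plus a null vector, with $\mu_j>0$. Therefore
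\[
q_Y(x)=q(y_1)\,(\mu_1x_1+\dots+\mu_nx_n)^n,\qquad M(Y)=q(y_1)\,\mu_1\cdots\mu_n,
\]
and $\rho(Y)=n^n$ by the AM--GM inequality. It follows that $V$ is itself a maximizer, and taking $Y=V$ proves $(*)$.

\medskip\noindent\emph{Part 1.}
Take $v_j=e_j+\varepsilon e$ with $\varepsilon>0$. The coefficients of $q$ are nonnegative, so $q\le q_V$ on positive vectors. By $(*)$,
\[
\Cp(q)\le\Cp(q_V)\le n^nM(V).
\]
Letting $\varepsilon\to0$ gives $\Cp(q)\le n^nM(E)$, which is \eqref{vdw}.

\medskip\noindent\emph{Part 2.}
Equality with $\Cp(q)>0$ means that $\rho(E)=n^n$. Starting from $E$, use Lemma \ref{mix} to mix the first vector with each of the others in turn. This makes the first vector positive, and a second round makes all of them positive. Mixing is invertible, so the result is a positive basis $V$ with $\rho(V)\ge n^n$. By $(*)$, $q_V$ is the $n$th power of a real linear form. Hence so is $q$, say $q=(\sum_j a_jx_j/n)^n$. Since $q$ is positive on positive vectors, we may take all $a_j\ge0$, and $a_1\cdots a_n=n^nM(E)>0$. Conversely, such a polynomial has $\Cp(q)=a_1\cdots a_n=n^nM(E)$ by AM--GM. \qed

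\begin{example}
Let $A$ be a doubly stochastic matrix and $q(x)=\prod_j(Ax)_j$. This polynomial is $P$-hyperbolic, with roots $(Ax)_j$, and $\Cp(q)=1$ by the weighted AM--GM inequality. So $\per A\ge n!/n^n$. Equality forces the rows of $A$ to be proportional, and then all entries equal $1/n$. This is the theorem of Falikman \cite{fal} and Egorychev \cite{ego}.
\end{example}

\begin{remark}
The standard proof of \eqref{vdw} is Gurvits's induction \cite{source}, simplified in \cite{all} and presented for permanents by Laurent and Schrijver \cite{ls}. It differentiates in one variable and sets that variable to zero. One checks that stability survives on the boundary, bounds the loss of capacity by solving an extremal problem for real-rooted polynomials of each degree $k$, and multiplies the losses $(\frac{k-1}{k})^{k-1}$. That argument is short, but uniqueness then needs a second, more involved one. Uniqueness is only announced in \cite{source}. The proof in \cite{all} uses the convexity of the hyperbolicity cone. The recent proof of Gurvits and Leake \cite{gl} shows that double stochasticity passes from a minimizer to its derivatives.

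Our main saving is that this second argument disappears: the bound is found by identifying the extremal polynomials. In addition, we differentiate only in positive directions, where nothing degenerates, and Lemma \ref{mix} replaces the extremal problem in degree $k$ by a computation in degree two.
\end{remark}

\begin{remark}
The closest relatives of our proof are the older proofs for permanents \cite{fal,ego} and for mixed discriminants \cite{md}. They also apply an Alexandrov--Fenchel inequality at an extremal tuple, and \cite{ego,md} average two of its members. They minimize over doubly stochastic tuples, where the members cannot be rescaled. To get from $ac\le b^2$ to $a+c\le2b$, one then needs the optimality conditions of Marcus--Newman \cite{mn} and London \cite{lon}, or their semidefinite analogue, and these depend on the matrix structure. The new step here is to use the scale-invariant ratio $\rho$, for which this passage is just the choice of $s$ in Lemma \ref{mix}.
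\end{remark}

\section{Applications}

First we recover the complex form of the theorem, stated in the abstract of \cite{source}.

\begin{corollary}
Let $p$ be a complex homogeneous polynomial of degree $n$ in $n$ variables, with $|p(z)|\ge\prod_j\re z_j$ whenever $\re z>0$. Then $|\partial^np/\partial z_1\cdots\partial z_n|\ge n!/n^n$.
\end{corollary}

\begin{proof}
Let $x$ be real. If $\lambda$ is not real, one of the vectors $\pm i(x-\lambda e)$ has positive real part. If $x\ge0$ and $\lambda<0$, then $x-\lambda e$ is positive. In both cases $p(x-\lambda e)\ne0$. So $q(x)=p(x)/p(e)=\prod_j\lambda_j(x)$ is real and $P$-hyperbolic, with $\Cp(q)\ge1/|p(e)|$. Apply \eqref{vdw}.
\end{proof}

Next, the proof does not need the full force of hyperbolicity.

\begin{theorem}\label{general}
Both parts of Theorem \ref{main} hold for every nonzero homogeneous polynomial of degree $n$ in $n$ variables that has nonnegative coefficients and satisfies $b^2\ge ac$ for all positive tuples.
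\end{theorem}

\begin{proof}
Stability was used only to obtain \eqref{neg} and the positivity of $M$ on positive tuples. Positivity is now clear. For \eqref{neg}, take $v_1=v$ and $v_2=u+tv$, with $t$ so large that $v_2>0$. Then $b=ta$ and $c=M(u,u,W)+t^2a$, so $b^2\ge ac$ gives $M(u,u,W)\le0$.
\end{proof}

For the volume polynomial $\mathrm{Vol}(x_1C_1+\dots+x_nC_n)$ of compact convex sets in $\R^n$, the condition $b^2\ge ac$ is the Alexandrov--Fenchel inequality \cite[Section 7.3]{sch}. It also holds for Lorentzian, or equivalently homogeneous strongly log-concave, polynomials \cite[Section 4.1]{bh}. So the same argument gives Gurvits's bound and uniqueness theorem for mixed volumes \cite{mv}, which answered Problem 4.1 of \cite{source}. It also gives his bound $n!/n^n$ for strongly log-concave polynomials \cite{newton}, and the corresponding uniqueness theorem of Gurvits and Leake \cite{gl}.

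\section{Open Problems and Acknowledgements}

\begin{problem}
Besides its main theorem, \cite{source} proves a better bound when every variable has small degree. Mixing raises these degrees, so our argument does not give that refinement. Is there a two-vector operation that does?
\end{problem}

Theorem \ref{main} and its formulation in terms of capacity are due to Gurvits. Propositions \ref{stable} and \ref{af} belong to the theory developed by G{\aa}rding \cite{gar} and Khovanskii \cite{khov}, and are proved here for completeness. Changing the fixed arguments one at a time, as in the equality case of Proposition \ref{af}, is a familiar device for mixed volumes; see \cite[Section 7.6]{sch}. The idea of averaging an extremal tuple until it becomes positive goes back to Egorychev \cite{ego}.

\end{document}
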